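\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ck}{{\cal K}}
\newcommand{\ce}{{\cal E}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{Pull-based load distribution\\ with arbitrary packing constraints and service times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a loss system with $n$ servers, each of which can hold several customers at once, subject to packing constraints that may differ between server pools. Customer sizes have an arbitrary distribution, discrete or continuous. Service times have arbitrary size-dependent distributions with finite mean. The arrival rate is proportional to $n$, and the load may be below or above capacity.

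The router uses a pull-based algorithm with one parameter $d$. If an arriving customer fits into a fraction $x$ of the servers, it is admitted with probability $\min\{1,dx\}$ and sent to one of those servers at random. We prove that, as $n\to\infty$ and then $d\to\infty$, this algorithm carries as much load as a scheduler that knows the future and may repack all customers at any time. The same holds for the algorithm that simply tries up to $d$ random servers, and it extends to customers with different rewards. With finitely many customer types and subcritical load, blocking under the pull-based algorithm vanishes for a fixed $d$. The main step is a proof, by time reversal, that stationary distributions converge to a unique equilibrium, which depends on the service times only through their means.
\end{abstract}

\section{Introduction}

A server in a data center usually hosts several jobs at once. Each job reserves some processor cores, memory and other resources for the duration of its service. A router therefore has to do more than find a server with free room. Its decisions determine which jobs share a server, and poor combinations waste capacity.

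For servers that process one customer at a time, Stolyar \cite{S15} proved that a very simple algorithm, PULL, is asymptotically optimal: idle servers notify the router, which picks one of them at random. In \cite{S17} he extended the algorithm to packing constraints, under the name GRAND-F. There the router picks at random among the servers into which the customer fits. For finitely many customer types, exponential service times and subcritical load, he showed that the fluid model has a \emph{locally} stable equilibrium without blocking, and conjectured that steady-state blocking vanishes as the system grows.

The question behind this conjecture is whether random placement, with no knowledge of the traffic and no optimization, can find an optimal packing by itself. We show that it can, in a far more general model, once the rate at which a single server receives customers is capped.

There are $n$ servers and a Poisson arrival stream with rate proportional to $n$. Each customer has a type, such as a vector of resource requirements, drawn from an arbitrary distribution. It is either placed into a server on arrival or lost. Suppose it fits into a fraction $x$ of the servers. Algorithm PULL$(d)$ admits it with probability $\min\{1,dx\}$ and chooses uniformly among those servers. Thus PULL$(d)$ acts exactly as GRAND-F does whenever at least $n/d$ servers are available. We also treat PROBE$(d)$, which tries up to $d$ random servers and takes the first one into which the customer fits.

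\medskip
{\bf Main result:} {\em For any packing constraints, any distribution of customer types, any service time distributions with finite mean and any load, PULL$(d)$ and PROBE$(d)$ are asymptotically optimal. As $n\to\infty$ and then $d\to\infty$, the load they carry per server converges to that of a scheduler that can repack the whole system at every instant.}
\medskip

If customers earn different rewards, the optimal reward is attained by letting $d$ depend on the reward. With finitely many types and subcritical load the second limit is not needed: blocking under PULL$(d)$ vanishes for every large enough fixed $d$.

The cap has a real effect on performance. In Appendix~\ref{app-greedy} we give, for every $L$, a subcritical system and an initial state from which \emph{every} algorithm that always admits a customer who fits, GRAND-F included, loses about $1/7$ of the customers or more for a time $n^{L}$. From the same state, PULL$(d)$ with a suitable fixed $d$ loses a vanishing fraction over any horizon that tends to infinity.

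Two limitations should be stated. The conjecture of \cite{S17} in its literal form, with no cap, is not proved here; we prove its conclusion for the capped algorithm. Also, as in \cite{S17} but unlike \cite{S15}, servers differ in what they can hold and not in their speed.

The model has no apparent monotonicity, which was the main tool in \cite{S15}. We use time reversal instead. In the limit, a single server is offered customers at rates that form a stationary random process. Comparing its busy cycles with their reversals shows that, on average, the logarithm of the offered rate is at least as large when a customer enters as when it leaves. The routing rule forces the opposite inequality, because the rate offered to each available server is high exactly when few servers are available. So equality holds, and this rules out all oscillations.

\subsection{Brief literature review and summary of contributions}

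Pull-based routing was proposed in \cite{BB08,Lu11}. Its asymptotic optimality without packing constraints was proved in \cite{S15} for service times with decreasing hazard rate, and in \cite{FS17} for general service times at loads below $1/2$.

For packing with an unlimited supply of servers, Stolyar and Zhong \cite{SZ15,SZ21} introduced the GRAND algorithms and proved that they asymptotically minimize the number of occupied servers. Heterogeneous servers were added in \cite{S17}. These results assume finitely many types and exponential service times, and their proofs use an entropy-like Lyapunov function.

For finite pools, under the same assumptions, the closest results are the local stability theorem of \cite{S17} and the reservation policy of Psychas and Ghaderi \cite{PG20}. That policy needs no traffic information, uses migration, and is guaranteed $1/2$ of the optimal reward ($1-1/e$ under an additional condition). When the arrival rates are known and there are finitely many types, a static partition of the servers is optimal; see \cite{PG20}. For arbitrary one-dimensional size distributions, in a model with queueing, \cite{PG19} gives traffic-oblivious algorithms with throughput guarantees $1/2$ and $2/3$.

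Power-of-$d$ routing in loss systems is studied in \cite{XDLS,VMM}; the second paper shows that the mean-field fixed point is insensitive to the service time distribution. PROBE$(d)$ is the retrial scheme of \cite{CJPB}, where convergence of stationary distributions is proved for unit-size customers and exponential service times.

Several ingredients of our proofs are borrowed. Product forms and insensitivity for a loss system with constant arrival rates are classical \cite{Kelly,Zachary}. Measuring irreversibility by the relative entropy between a process and its reversal is standard in statistical mechanics \cite{LS,Maes}. Rescaled logarithms of product-form parameters serve as dual variables in \cite{SZ15,S17}, and our reward-dependent caps are analogous to the cost-dependent parameters of \cite{S17}. Duality for packing problems on a continuum of types appears in \cite{HHP}.

\medskip
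{\bf The contributions of this paper are:}\\
(1) Convergence of stationary distributions to a unique insensitive equilibrium, for a class of routing rules and with no condition on the load (Theorem~\ref{thm-limit}).\\
(2) Asymptotic optimality of PULL$(d)$ and PROBE$(d)$ against the repacking bound (Theorem~\ref{thm-opt}), and vanishing blocking for fixed $d$ in the setting of \cite{S17}, with general service times (Corollary~\ref{cor-zero}).\\
(3) Asymptotic optimality of the unmodified GRAND$(aZ)$ algorithm of \cite{SZ15} for arbitrary type and service time distributions (Theorem~\ref{thm-grand}).

\subsection{Basic notation}

The total mass of a measure $\gamma$ is $|\gamma|$. On finite multisets of points of the underlying space we use the measure
$$
\hat\gamma=\sum_{l\ge 0}\gamma^{\otimes l}/l! .
$$
By the multivariate Mecke formula \cite[Theorem 4.4]{LP}, $\hat\gamma(B)$ is the expected number of finite subsets of a Poisson process with intensity $\gamma$ that belong to $B$. For a finite multiset $k$ and a function $f$, we write $|k|$ for the number of elements and
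$$
\langle f,k\rangle=\sum_{\xi\in k}f_\xi,\qquad f^k=\prod_{\xi\in k}f_\xi .
$$
Adding a point $\xi$ to $k$ gives $k+\xi$. Convergence in distribution is denoted by $\Rightarrow$, and $o_P(1)$ is a term that tends to zero in probability.

\subsection{Layout of the rest of the paper}

Section~\ref{sec-model} contains the model, the algorithms and the main results. Section~\ref{sec-single} studies one server with time-varying input, and Section~\ref{sec-fluid} relates it to the large system. Theorems~\ref{thm-limit} and \ref{thm-opt} are proved in Sections~\ref{sec-proof1} and \ref{sec-proof2}. Section~\ref{sec-gen} treats an unlimited supply of servers.

\section{Model and main results}
\label{sec-model}

\subsection{Model structure}

Customer types form a standard Borel space $\Xi$. A customer of type $\xi$ has an independent service time with distribution $F_\xi$ on $(0,\infty)$ and finite mean $m_\xi$. The dependence on $\xi$ is measurable.

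There are $J$ server pools. The \emph{configuration} of a server is the finite multiset $k$ of the types of its customers. The configurations allowed in pool $j$ form a measurable set $\ck_j$. We assume only that $\emptyset\in\ck_j$ and that removing a customer from an allowed configuration gives an allowed configuration. Put
$$
I_{j,\xi}(k)=\one\{k+\xi\in\ck_j\}.
$$
When this equals $1$, we say that $\xi$ \emph{fits}. Vector packing in any dimension is a special case. So are compatibility constraints between customers and pools, and conflicts between customers.

An arriving customer is either blocked and lost, or placed into a server where it fits. In the second case it stays there for its service time.

\subsection{Asymptotic regime}

The $n$-th system has $n$ servers, of which $N_j$ are in pool $j$, and $N_j/n\to\beta_j>0$. Customers with types in $d\xi$ arrive as a Poisson process of rate $n\lambda(d\xi)$. Put $\rho(d\xi)=m_\xi\lambda(d\xi)$. We assume
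$$
0<|\lambda|<\infty,\qquad |\rho|<\infty .
$$
The measures $\lambda$ and $\rho$ are equivalent, and functions on $\Xi$ that agree almost everywhere are identified. Let $k^n_i(t)$ be the configuration of server $i$, and let $x^n_\xi(t)$ be the fraction of servers into which $\xi$ fits. We view $x^n(t)$ as an element of the separable Banach space $L^1(\lambda)$, with norm $\|\cdot\|$.

A customer of type $\xi$ earns reward at rate $r_\xi\in[0,1]$ while in service, where $r$ is measurable. For $r\equiv1$ the reward rate is the carried load.

Consider all customers, admitted or not, whose requested service intervals contain a given time. In steady state their types form a Poisson process with intensity $n\rho$. Take the largest total reward of a subset of them that can be distributed among the $n$ servers, and let $nV^n$ be its expectation. We call $V^n$ the \emph{repacking bound}. No algorithm has an expected reward rate per server above $V^n$, even if it knows the future and may move or evict customers.

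\subsection{Routing algorithms}

\begin{definition}[Random-fit rule]
\label{def-rule}
Let $\varphi_\xi(x)$, $x\in[0,1]$, be a measurable function with values in a bounded interval $[1,D]$. Suppose that $\varphi_\xi$ is non-increasing and Lipschitz, uniformly in $\xi$, and that
$$
A_\xi(x)=x\varphi_\xi(x)
$$
is non-decreasing and at most $1$. The random-fit rule $\varphi$ admits a type $\xi$ customer arriving at time $t$ with probability $A_\xi(x^n_\xi(t-))$. It places an admitted customer uniformly at random among the servers where it fits.
\end{definition}

For an integer $d\ge2$ let $d_\xi=\lceil d^{\,r_\xi}\rceil$; when $r\equiv1$ this is just $d$. Our two algorithms are the following random-fit rules:
\begin{align*}
\mbox{PULL}(d):&\quad A_\xi(x)=\min\{1,d_\xi x\}, && \varphi_\xi(x)=\min\{d_\xi,1/x\};\\
\mbox{PROBE}(d):&\quad A_\xi(x)=1-(1-x)^{d_\xi}, && \varphi_\xi(x)=\textstyle\sum_{l=0}^{d_\xi-1}(1-x)^l .
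\end{align*}

Under any random-fit rule, the system is empty whenever the $M/GI/\infty$ system fed by all arrivals is empty. It is therefore regenerative and has a unique stationary version.

\subsection{Main results}

For a bounded positive function $\theta$ on $\Xi$, let $\pi_j^\theta$ be the probability measure on $\ck_j$ proportional to $\theta^k\hat\rho(dk)$. An \emph{equilibrium point} is a pair of functions $(\theta,x)$ such that
\begin{equation}
\label{eq-fixed}
\theta_\xi=\varphi_\xi(x_\xi),\qquad x_\xi=\sum_j\beta_j\int I_{j,\xi}(k)\,\pi_j^\theta(dk).
\end{equation}
These equations involve the service times only through $\rho$.

We also consider systems started outside steady state. A sequence of initial states, independent of future arrivals, is called \emph{tight} if
$$
\lim_{T\to\infty}\limsup_{n\to\infty}\frac1n\,\E\,\#\{\mbox{initial customers with residual service time}>T\}=0 .
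$$

\begin{thm}
\label{thm-limit}
Consider any random-fit rule.\\
(i) There is a unique equilibrium point $(\theta^*,x^*)$.\\
(ii) In steady state, for each $j$ and each bounded measurable $f$,
\begin{equation}
\label{eq-conv}
\|x^n(t)-x^*\|\to0,\qquad \frac1{N_j}\sum_{i\ {\rm in\ pool}\ j}f(k_i^n(t))\to\int f\,d\pi_j^{\theta^*}
\end{equation}
in probability. The blocking probability and the expected reward rate per server converge, respectively, to
\begin{equation}
\label{eq-BR}
B=\frac1{|\lambda|}\int\big(1-A_\xi(x^*_\xi)\big)\lambda(d\xi),\qquad R=\int r_\xi A_\xi(x^*_\xi)\,\rho(d\xi).
\end{equation}
(iii) Suppose the systems start at time $0$ from tight initial states, and let $T_n\to\infty$ at any rate. Then \eqref{eq-conv} holds at an independent time $t$, uniform on $[0,T_n]$. In particular, the blocking probability averaged over $[0,T_n]$ converges to $B$.
\end{thm}

\begin{thm}
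\label{thm-opt}
The limit $V=\lim_nV^n$ exists. Let $B_d$ and $R_d$ be the quantities \eqref{eq-BR} for either PULL$(d)$ or PROBE$(d)$. Then
$$
\lim_{d\to\infty}R_d=V .
$$
In particular, if $r\equiv1$ and $V=|\rho|$, then $B_d\to0$.
\end{thm}

For $r\equiv 1$, the condition $V=|\rho|$ says that all but $o(n)$ of the customers requesting service at a given time can be packed. Since the mean service time is finite, no algorithm can have vanishing blocking without it.

Now suppose that $\Xi$ and all $\ck_j$ are finite and that each $\rho_\xi=\rho(\{\xi\})$ is positive. Write $k_\xi$ for the number of type $\xi$ customers in $k$. The load is \emph{subcritical} if there are $\epsilon>0$ and distributions $\gamma_j$ on $\ck_j$ such that
\begin{equation}
\label{eq-subcritical}
\sum_j\beta_j\sum_k\gamma_j(k)k_\xi\ge(1+\epsilon)\rho_\xi,\qquad \xi\in\Xi .
\end{equation}

\begin{cor}
\label{cor-zero}
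In this setting, let $r\equiv1$ and let the load be subcritical. There is $d_0$ such that, for every $d\ge d_0$, the steady-state blocking probability under PULL$(d)$ tends to $0$ as $n\to\infty$.
\end{cor}

The limit in Corollary~\ref{cor-zero} has product form and carries the full load $\rho$. It is the equilibrium point conjectured for GRAND-F in \cite{S17}.

\subsection{Discussion of implementation aspects}

Under PULL$(d)$ the router needs to know where a customer fits. For vector packing it keeps the free capacity of each server and updates it at each assignment. A server sends one pull-message per service completion. Under PROBE$(d)$ the router keeps no state, so any number of routers can work in parallel. Neither algorithm estimates arrival rates or service times, rounds sizes, lists configurations or moves customers.

\section{One server in a time-varying environment. Time reversal}
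\label{sec-single}

In this section we fix one set $\ck$ of allowed configurations and drop the pool index.

\subsection{Construction}

A customer is a triple $z=(\xi,u,v)$ giving its type, arrival time and departure time. Let
$$
\nu(dz)=\lambda(d\xi)\,du\,F_\xi(ds),\qquad v=u+s .
$$
This measure is preserved by the reversal $(\xi,u,v)\mapsto(\xi,-v,-u)$. Its $(\xi,u)$ and $(\xi,v)$ marginals both equal $\lambda\times\mbox{Lebesgue}$.

Fix $D\ge1$. An \emph{environment} is a pair $\eta=(\theta,h)$ of measurable functions
$$
\theta_\xi(t)\in[1/D,D],\qquad h(t)\in[1/D,1],\qquad t\in\R .
$$
The server will be offered type $\xi$ customers at rate $\theta_\xi(t)\lambda(d\xi)$, multiplied by $h(t)$ when it is empty. The factor $h$ is needed only in Section~\ref{sec-gen}; for Theorem~\ref{thm-limit} we take $h\equiv1$. Environments carry the separable topology of $L^1$ convergence on bounded time intervals.

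Let $\Pi$ be a Poisson process of points $(z,\zeta)$ with intensity $\nu(dz)\,d\zeta$, $0\le\zeta\le D$. The customer $z$ is accepted if it fits at time $u-$ and $\zeta\le\theta_\xi(u)$. If the server is empty, the threshold is $h(u)\theta_\xi(u)$ instead.

Call a time $t$ \emph{clear} if no point of $\Pi$ has $u\le t<v$. Clear times are the idle times of a stationary $M/GI/\infty$ system with load $D|\rho|$. Hence
$$
q(T):=\pr\{\mbox{no time in }[-T,0]\mbox{ is clear}\}\to0,\qquad T\to\infty .
$$
The server is empty at clear times, and this defines its configuration $k(t)$ for all $t\in\R$. We write $\pr^\eta$ and $\E^\eta$ for probability and expectation with $\eta$ held fixed.

Using the same $\Pi$ for two environments $\eta$ and $\eta'$ gives
\begin{equation}
\label{eq-couple}
\pr\{k(0)\ne k'(0)\}\le\Delta_T(\eta,\eta')+q(T),
\end{equation}
where
$$
\Delta_T(\eta,\eta')=\int_{-T}^0\big(\|\theta(t)-\theta'(t)\|+\|h(t)\theta(t)-h'(t)\theta'(t)\|\big)dt .
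$$
Indeed, the two servers agree at time $0$ if $[-T,0]$ contains a clear time and no point arriving in it has its mark $\zeta$ between corresponding thresholds.

Finally, put
$$
p(t)=\pr^\eta\{k(t)=\emptyset\},\qquad g(t)=p(t)h(t),\qquad
\kappa_\xi(t)=\theta_\xi(t)\,\E^\eta\big[I_\xi(k(t))\,h(t)^{\one\{k(t)=\emptyset\}}\big].
$$
The function $p$ is Lipschitz and $p\ge e^{-D|\rho|}$. The mean measure of the accepted customers is $\kappa_\xi(u)\nu(dz)$.

\subsection{Busy cycles and their reversals}

A \emph{cycle} is a finite non-empty set $c$ of customers with two properties. The intervals $[u,v)$ of its members have as their union an interval $[u(c),v(c))$, and the multiset $c_t$ of types present at time $t$ belongs to $\ck$ for every $t$. Coincidences among endpoints are $\hat\nu$-null and will be ignored. Define
$$
W(c)=\exp\Big(-\int_{u(c)}^{v(c)}\!\!\int\theta_\xi(t)I_\xi(c_t)\,\lambda(d\xi)\,dt\Big),\qquad
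\Theta(t)=\int\theta_\xi(t)I_\xi(\emptyset)\,\lambda(d\xi),
$$
and two measures on cycles:
\begin{align}
M(dc)&=g(u(c))\prod_{(\xi,u,v)\in c}\theta_\xi(u)\;W(c)\,\hat\nu(dc),\label{eq-M}\\
\widetilde M(dc)&=g(v(c))\prod_{(\xi,u,v)\in c}\theta_\xi(v)\;W(c)\,\hat\nu(dc).\nonumber
\end{align}

\begin{lem}
\label{lem-cycles}
$M$ is the mean measure of the busy cycles of the server. Moreover,
\begin{equation}
\label{eq-mass}
M\{u(c)\in[0,1)\}=\int_0^1g(t)\Theta(t)\,dt=\widetilde M\{v(c)\in[0,1)\}.
\end{equation}
\end{lem}

\begin{proof}
The customers of $c$ form a busy cycle exactly when the server is empty at $u(c)-$, their marks are below the thresholds, and no other point arriving during the cycle both fits into $c_t$ and has its mark below the threshold. The last event has probability $W(c)$ and is independent of the first. The Mecke formula now gives \eqref{eq-M}.

Given its first customer, a cycle ends with probability one. Integrating out the other customers, we therefore get, for every measurable $\psi\ge0$,
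\begin{equation}
\label{eq-norm}
\int\psi(u(c))\prod_{(\xi,u,v)\in c}\theta_\xi(u)\;W(c)\,\hat\nu(dc)=\int\psi(t)\Theta(t)\,dt .
\end{equation}
Apply \eqref{eq-norm} to the rates $\theta(-t)$ and reverse time in $c$. Reversal preserves $\hat\nu$, and it takes the factor $W$ for $\theta(-t)$ to the factor $W$ for $\theta(t)$. So \eqref{eq-norm} also holds with $v(c)$ and $\theta_\xi(v)$ in place of $u(c)$ and $\theta_\xi(u)$. Take $\psi=g\one_{[0,1)}$ in both identities.
\end{proof}

The next lemma is the main step of the paper.

\begin{lem}
\label{lem-entropy}
Let $\eta$ be a random environment that is stationary in time. Suppose that either $h\equiv1$, or $g$ is a non-random constant. Then
\begin{equation}
\label{eq-sigma}
\sigma:=\E\int_{\{0\le u<1\}}\kappa_\xi(u)\log\frac{\theta_\xi(u)}{\theta_\xi(v)}\,\nu(dz)\ \ge\ 0 .
\end{equation}
If $\sigma=0$, then almost surely $\theta_\xi(u)=\theta_\xi(v)$ for $\nu$-almost all $(\xi,u,v)$ with $\{\xi\}\in\ck$.
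\end{lem}

\begin{proof}
{\em Step 1: averages over cycles.}
Let $G(\eta,c)\ge0$ be unchanged when $\eta$ and $c$ are shifted in time together. Let $\tau(c)$ be a time that shifts with $c$. Then
$$
\ce(G)=\E\int G(\eta,c)\,\one\{\tau(c)\in[0,1)\}\,M(dc)
$$
does not depend on the choice of $\tau$. To compare $\tau$ with $\tau'$, split the integral according to the value of $\lfloor\tau'\rfloor$, shift each part back by that integer using stationarity, and sum. The same then holds for signed $G$ with $\ce(|G|)<\infty$.

Take
$$
S=\log\frac{dM}{d\widetilde M}=S_1+S_2,\qquad
S_1=\log\frac{g(u(c))}{g(v(c))},\qquad
S_2=\sum_{(\xi,u,v)\in c}\log\frac{\theta_\xi(u)}{\theta_\xi(v)} .
$$
To average a sum over the customers of a cycle, order them by arrival time, and for the $l$-th term let $\tau$ be the $l$-th arrival time. This gives $\ce(|c|)\le D|\lambda|$ and $\ce(S_2)=\sigma$. Both $|S_1|$ and $|S_2|$ are bounded by a constant times $|c|$, so they are integrable.

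Next, $\ce(S_1)=0$. This is clear if $g$ is constant. If $h\equiv1$, then $g=p$, and $dp(t)$ is the mean measure of cycle ends minus the mean measure of cycle starts. Using $\tau=u(c)$ for the numerator and $\tau=v(c)$ for the denominator, we get
$$
\ce(S_1)=-\E\int_0^1\log p(t)\,dp(t)=-\E\,\big[p(t)\log p(t)-p(t)\big]_{t=0}^{t=1}=0
$$
by stationarity.

Finally, $\ce(e^{-S})=\E\,\widetilde M\{v(c)\in[0,1)\}=\ce(1)$ by \eqref{eq-mass}. Therefore
$$
\sigma=\ce(S)=\ce\big(S-1+e^{-S}\big)\ge0 .
$$

{\em Step 2: the case of equality.}
Suppose $\sigma=0$. Then almost surely $S=0$ for $M$-almost every cycle. The density in \eqref{eq-M} is positive, so $S=0$ for $\hat\nu$-almost every cycle. Fix an environment with this property. Cycles with one customer give
\begin{equation}
\label{eq-one}
g(u)\theta_\xi(u)=g(v)\theta_\xi(v)\qquad\mbox{for $\nu$-a.e. $(\xi,u,v)$ with $\{\xi\}\in\ck$.}
\end{equation}
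It remains to show that $g$ is constant in time when $h\equiv1$, that is, when $g=p$. There are two cases.

Suppose first that the pairs $\{\xi,\xi'\}\in\ck$ have positive $\lambda\otimes\lambda$ measure. Consider cycles of two customers $(\xi,u,v)$ and $(\xi',u',v')$ with $u<u'<v<v'$. For almost all of them,
$$
p(u)\theta_\xi(u)\theta_{\xi'}(u')=p(v')\theta_\xi(v)\theta_{\xi'}(v').
$$
By \eqref{eq-one}, the left side equals $p(v)\theta_\xi(v)\theta_{\xi'}(u')$ and the right side equals $p(u')\theta_\xi(v)\theta_{\xi'}(u')$. Hence $p(v)=p(u')$. Choose $\delta>0$ such that allowed pairs of types with both service times above $\delta$ have positive measure. Given the types and service times, $(v,u')$ is distributed according to Lebesgue measure. Thus $p(v)=p(u')$ for almost all $(v,u')$ with $0<v-u'<\delta$. Since $p$ is continuous, it is constant.

In the other case the server almost surely never holds two customers, so
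$$
1-p(t)=\int I_\xi(\emptyset)\,\lambda(d\xi)\int F_\xi(ds)\int_{t-s}^tp(u)\theta_\xi(u)\,du .
$$
By \eqref{eq-one}, for almost all relevant $(\xi,s)$ the innermost integrand has period $s$. Its integral over one period does not depend on $t$, so $p$ is again constant.
\end{proof}

\subsection{Product form}

Call $\theta$ \emph{service-periodic} if $\theta_\xi(u)=\theta_\xi(v)$ for $\nu$-almost all $(\xi,u,v)$. Such a function need not be constant in time, for example when service times are deterministic. However,
$$
\bar\theta_\xi=\frac1{m_\xi}\int F_\xi(ds)\int_{t-s}^t\theta_\xi(u)\,du
$$
does not depend on $t$, for almost every $\xi$.

\begin{lem}
\label{lem-product}
Let $\theta$ be service-periodic.\\
(i) If $h\equiv1$, then $k(t)$ has distribution $\pi^{\bar\theta}$ for every $t$.\\
(ii) If $g$ is constant, then $\pr^\eta\{k(t)\in dk\}=g\,\bar\theta^k\hat\rho(dk)$ on $\ck\setminus\{\emptyset\}$.
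\end{lem}

\begin{proof}
(i) The set of customers present, with their arrival and departure times, is a Markov process. Denote its transition kernels by $P_{t,t'}$. Let $\nu_\theta(dz)=\theta_\xi(u)\nu(dz)$. Let $\Gamma_t$ be the law of a Poisson process with intensity $\nu_\theta$ on $\{u\le t<v\}$, conditioned on its types forming an allowed configuration. This intensity has type marginal $\bar\theta\rho$. So under $\Gamma_t$ the configuration has law $\pi^{\bar\theta}$, and the conditioning event has probability at least $e^{-D|\rho|}$.

We claim that $\Gamma_tP_{t,t+\delta}$ is within $O(\delta^2)$ of $\Gamma_{t+\delta}$ in total variation, uniformly in $t$. Divide customers into those that stay, leave and enter:
$$
\{u\le t,\ v>t+\delta\},\qquad\{u\le t<v\le t+\delta\},\qquad\{t<u\le t+\delta<v\}.
$$
The restrictions of $\nu_\theta$ to the last two sets have mass $O(\delta)$. They have the same type marginal, because $\bar\theta$ does not depend on time. Consequently the set $Y$ of staying customers has the same law under $\Gamma_t$ and under $\Gamma_{t+\delta}$.

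Under $\Gamma_{t+\delta}$, given $Y$, the entering customers form a Poisson process conditioned to fit together with $Y$. Up to $O(\delta^2)$, this means that one entering customer is added according to the sub-probability measure $I_\xi(Y)\nu_\theta(dz)$, and otherwise none is added. The dynamics started from $\Gamma_t$ follow the same rule up to $O(\delta^2)$. The exceptions are that $\Pi$ has two arrivals in $(t,t+\delta]$, or that it has one and a leaving customer is present. Both have probability $O(\delta^2)$. This proves the claim.

Summing the errors over a partition with mesh tending to zero gives $\Gamma_tP_{t,t'}=\Gamma_{t'}$. Now start a copy of the server at time $t-2T$ with law $\Gamma_{t-2T}$, driven by the same $\Pi$. Since $|\rho|<\infty$, the probability that an initial customer remains at time $t-T$ tends to $0$ as $T\to\infty$. If none remains and $[t-T,t]$ contains a clear time, the copy agrees with $k(t)$. This proves (i).

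(ii) For $C\subseteq\ck\setminus\{\emptyset\}$ we have $\pr^\eta\{k(t)\in C\}=M\{c_t\in C\}$. By (i), in the environment $(\theta,1)$ the server is empty with a constant probability $p_0$, and its configuration has law $p_0\bar\theta^k\hat\rho(dk)$. By \eqref{eq-M}, the cycle measure for $\eta$ is $g/p_0$ times the cycle measure for $(\theta,1)$.
\end{proof}

\section{Fluid limits}
\label{sec-fluid}

Consider a sequence of systems with pool sizes $N_j$, where $N_j/n\to\beta_j$. In this section the $\beta_j$ need not sum to one. Each server $i$ is driven, as in Section~\ref{sec-single}, by its own independent Poisson process $\Pi_i$. All servers use a common predictable environment $\eta^n$, with $D$ independent of $n$. We allow two ways of starting:
\begin{itemize}
\item[(a)] the system runs from time $-\infty$, and every customer of server $i$ is a point of $\Pi_i$;
\item[(b)] the system starts from a tight initial state at time $-U_n$, where $U_n\to\infty$ in probability and $U_n$ is independent of the initial state and of the $\Pi_i$.
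\end{itemize}
In case (b) all processes are taken to be constant before $-U_n$. For each fixed $T$, the number of initial customers still present at time $-T$ is $n\,o_P(1)$.

Fix $j$. Let $f$ be a bounded measurable map from $\ck_j$ into a separable Banach space, and put
$$
y^n(t)=\frac1n\sum_{i\ {\rm in\ pool}\ j}f(k_i^n(t)).
$$
One example is $f(k)=I_{j,\cdot}(k)\in L^1(\lambda)$, which is measurable by Fubini's theorem and separability.

\begin{lem}
\label{lem-fluid}
(i) The sequence $y^n(\cdot)$ is tight in the Skorohod space on $\R$, and its limits are continuous.\\
(ii) If $(\eta^n,y^n)\Rightarrow(\eta,y)$ along a subsequence, then almost surely
$$
y(t)=\beta_j\,\E^\eta f(k(t))\qquad\mbox{for all }t,
$$
where $k(\cdot)$ is a single server of pool $j$ in the environment $\eta$.
\end{lem}

\begin{proof}
We may assume that $f$ takes values in the unit ball.

(i) A server without initial customers holds a subset of the points of $\Pi_i$ with $u\le t<v$. The types of these points form a Poisson process with intensity $D\rho$. So the probability that server $i$ has no initial customers and a configuration in $C$ is at most $\int_CD^{|k|}\hat\rho(dk)$. This bound is a finite measure, and its image under $f$ is tight. Hence for each $\epsilon>0$ there is a compact set $H\ni0$ such that the expected fraction of servers with $f(k_i^n(t))\notin H$ is at most $\epsilon+o(1)$. The expected distance from $y^n(t)$ to the compact set $(\beta_j+1)\,\overline{\rm conv}\,H$ is then $O(\epsilon)+o(1)$. Thus $y^n(t)$ is tight for each $t$.

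Each arrival or departure moves $y^n$ by at most $2/n$. Apart from the departures of initial customers, these events occur at endpoints of points of the $\Pi_i$. The arrival endpoints and the departure endpoints each form a Poisson process of rate $N_jD|\lambda|$. So on bounded intervals, uniformly in $t$ and $t'$,
$$
\|y^n(t)-y^n(t')\|\le4\beta_jD|\lambda|\,|t-t'|+o_P(1).
$$
This proves (i); see \cite[Chapter 3]{EK}.

(ii) Fix $T$ and a deterministic environment $\eta'$. Let $k_i'(\cdot)$ be the server driven by $\Pi_i$ in $\eta'$. These servers are independent, so the law of large numbers applies to the vectors $f(k_i'(0))$.

We have $k_i^n(0)=k_i'(0)$ unless one of three things happens: server $i$ has an initial customer at time $-T$; $\Pi_i$ has no clear time in $[-T,0]$; or a point of $\Pi_i$ arriving in $[-T,0]$ has its mark between corresponding thresholds of $\eta^n$ and $\eta'$. By predictability, the total number of points of the last kind has compensator at most $N_j\Delta_T(\eta^n,\eta')$, and its martingale part has variance $O(n)$. Therefore
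$$
\big\|y^n(0)-\beta_j\E^{\eta'}f(k(0))\big\|\le2\beta_j\big(\Delta_T(\eta^n,\eta')+q(T)\big)+o_P(1).
$$
In the limit, almost surely,
$$
\big\|y(0)-\beta_j\E^{\eta'}f(k(0))\big\|\le2\beta_j\big(\Delta_T(\eta,\eta')+q(T)\big)
$$
simultaneously for all integers $T$ and all $\eta'$ in a countable dense set. Let $\eta'\to\eta$, use \eqref{eq-couple}, and let $T\to\infty$. This proves the identity at $t=0$. The same argument applies at each rational $t$, and both sides are continuous in $t$.
\end{proof}

\section{Proof of Theorem~\ref{thm-limit}}
\label{sec-proof1}

Under a random-fit rule, each server where $\xi$ fits receives type $\xi$ customers at rate
$$
n\lambda(d\xi)\,\frac{A_\xi(x^n_\xi)}{n x^n_\xi}=\varphi_\xi(x^n_\xi)\,\lambda(d\xi).
$$
So the system can be constructed as in Section~\ref{sec-fluid}, with $h^n\equiv1$ and $\theta^n_\xi(t)=\varphi_\xi(x^n_\xi(t-))$. The stationary system is case (a); it is built from the times that are clear for all servers at once. For part (iii) we move the time origin to the uniform time $U_n\in[0,T_n]$, which gives case (b).

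By Lemma~\ref{lem-fluid}(i), every subsequence has a further subsequence along which $x^n(\cdot)\Rightarrow x(\cdot)$, jointly with the empirical average in \eqref{eq-conv}. The limit is stationary. In case (b) this is because the laws of $U_n$ and $U_n+t$ are within $|t|/T_n$ in total variation. Since $\varphi$ is Lipschitz, $\theta^n$ converges jointly to $\theta_\xi(t)=\varphi_\xi(x_\xi(t))$. We use versions that are jointly measurable in all variables. By Lemma~\ref{lem-fluid}(ii),
\begin{equation}
\label{eq-mv}
x_\xi(t)=\sum_j\beta_j\,\E^\eta I_{j,\xi}(k_j(t)),
\end{equation}
where $k_j(\cdot)$ is a single server of pool $j$ in the environment $\eta=(\theta,1)$.

{\em Step 1: $\theta$ is service-periodic.}
Let $\sigma_j$ be the quantity \eqref{eq-sigma} for pool $j$. By \eqref{eq-mv}, $\sum_j\beta_j\kappa_{j,\xi}(t)=\theta_\xi(t)x_\xi(t)=A_\xi(x_\xi(t))$. Hence
$$
\sum_j\beta_j\sigma_j=\E\int_{\{0\le u<1\}}A_\xi(x_\xi(u))\log\frac{\varphi_\xi(x_\xi(u))}{\varphi_\xi(x_\xi(v))}\,\nu(dz).
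$$
Define the bounded function $\Phi_\xi(x)=\int_0^xA_\xi\,d(-\log\varphi_\xi)$. Both $A_\xi$ and $-\log\varphi_\xi$ are non-decreasing, so for all $x,x'\in[0,1]$,
$$
A_\xi(x)\log\frac{\varphi_\xi(x)}{\varphi_\xi(x')}\le\Phi_\xi(x')-\Phi_\xi(x).
$$
By stationarity, $\E\Phi_\xi(x_\xi(t))$ equals a function of $\xi$ alone for almost all $(\xi,t)$. It follows that
$$
\sum_j\beta_j\sigma_j\le\int_{\{0\le u<1\}}\big[\E\Phi_\xi(x_\xi(v))-\E\Phi_\xi(x_\xi(u))\big]\nu(dz)=0 .
$$
By Lemma~\ref{lem-entropy} each $\sigma_j$ is non-negative, so all of them vanish. The same lemma then gives $\theta_\xi(u)=\theta_\xi(v)$ almost everywhere, for the types that fit into an empty server of some pool. Any other type has $x_\xi\equiv0$, so its $\theta_\xi$ is constant. Thus $\theta$ is almost surely service-periodic.

{\em Step 2: the limit is an equilibrium point.}
By Lemma~\ref{lem-product}(i), $k_j(t)$ has law $\pi_j^{\bar\theta}$ for all $t$. By \eqref{eq-mv}, $x(t)$ does not depend on $t$. Then neither does $\theta(t)$, so $\theta(t)=\bar\theta$, and $(\theta,x)$ satisfies \eqref{eq-fixed}. In particular, an equilibrium point exists.

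{\em Step 3: uniqueness.}
If $k+\xi\in\ck_j$, then $k\in\ck_j$. So the definition of $\hat\rho$ gives, for bounded $f$,
\begin{equation}
\label{eq-mecke}
\int\langle f,k\rangle\,\pi_j^\theta(dk)=\int f_\xi\,\theta_\xi\Big(\int I_{j,\xi}\,d\pi_j^\theta\Big)\rho(d\xi).
\end{equation}
At an equilibrium point this becomes
\begin{equation}
\label{eq-carried}
\sum_j\beta_j\int\langle f,k\rangle\,\pi_j^\theta(dk)=\int f_\xi A_\xi(x_\xi)\,\rho(d\xi).
\end{equation}
Let $(\theta,x)$ and $(\theta',x')$ be two equilibrium points. The function $\log(d\pi_j^\theta/d\pi_j^{\theta'})$ equals $\langle\log(\theta/\theta'),k\rangle$ plus a constant. Therefore
$$
\sum_j\beta_j\int\log\frac{d\pi_j^\theta}{d\pi_j^{\theta'}}\,d(\pi_j^\theta-\pi_j^{\theta'})
=\int\log\frac{\varphi_\xi(x_\xi)}{\varphi_\xi(x'_\xi)}\,\big[A_\xi(x_\xi)-A_\xi(x'_\xi)\big]\rho(d\xi)\le0 .
$$
Each term on the left is non-negative, and it vanishes only if $\pi_j^\theta=\pi_j^{\theta'}$. By \eqref{eq-fixed}, $x=x'$ and $\theta=\theta'$.

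{\em Step 4: conclusion.}
Every subsequential limit of $x^n$ is the constant $x^*$. With Lemmas~\ref{lem-fluid}(ii) and \ref{lem-product}(i), this gives \eqref{eq-conv} in both cases. Arrivals are Poisson, so a type $\xi$ customer is admitted with probability $\E A_\xi(x^n_\xi(t))$. Given the type, admission is independent of the service time, so the stationary reward rate per server is $\int r_\xi\,\E A_\xi(x_\xi^n(t))\,\rho(d\xi)$. Bounded convergence gives \eqref{eq-BR} and the last statement of (iii). \hfill$\Box$

\section{Proof of Theorem~\ref{thm-opt} and Corollary~\ref{cor-zero}}
\label{sec-proof2}

The idea is to read prices for customer types and servers from the equilibrium point. In the limit $d\to\infty$, these prices bound the value of every packing.

Let $(\theta^d,x^d)$ be the equilibrium point of PULL$(d)$ or PROBE$(d)$. Write $A^d_\xi=A_\xi(x^d_\xi)$, and let $\pi_j^1$ be the measure $\pi_j^\theta$ with $\theta\equiv1$. Define
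$$
w^d_\xi=\frac{\log\theta^d_\xi}{\log d},\qquad
b_j^d=\frac1{\log d}\log\int d^{\langle w^d,k\rangle}\,\pi_j^1(dk).
$$
Since $1\le\theta^d_\xi\le d_\xi$, we have $0\le w^d_\xi\le\min\{1,\ r_\xi+\log2/\log d\}$ and $b_j^d\ge0$.

The relative entropy of $\pi_j^{\theta^d}$ with respect to $\pi_j^1$ is non-negative. This says that $b_j^d\le\int\langle w^d,k\rangle\,\pi_j^{\theta^d}(dk)$. By \eqref{eq-carried},
\begin{equation}
\label{eq-b}
\sum_j\beta_jb_j^d\le\int w^dA^d\,d\rho\le|\rho| .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-opt}]
{\em Step 1: a lower bound on the reward.}
We claim that
\begin{equation}
\label{eq-slack}
(r_\xi-w^d_\xi)(1-A^d_\xi)\le\frac{(1-A_\xi^d)\log(d_\xi/\theta^d_\xi)}{\log d}\le\frac1{\log d}.
\end{equation}
The first inequality holds because $d^{\,r_\xi}\le d_\xi$. Under PULL$(d)$ the middle term is zero, since $A_\xi^d<1$ implies $\theta_\xi^d=d_\xi$. Under PROBE$(d)$, put $y=d_\xi x_\xi^d$. Then $1-A_\xi^d\le e^{-y}\le1/(1+y)$, which also gives $d_\xi/\theta_\xi^d\le1+y$. The claim follows.

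Now write $rA=(r-w)+wA-(r-w)(1-A)$ and use \eqref{eq-b} and \eqref{eq-slack}:
\begin{equation}
\label{eq-lower}
R_d\ge\int(r-w^d)\,d\rho+\sum_j\beta_jb_j^d-\frac{|\rho|}{\log d}.
\end{equation}

{\em Step 2: limiting prices.}
Choose a subsequence of $d$ along which $R_d$ tends to its lower limit, $w^d\to w$ weakly in $L^2(\rho)$, and $b_j^d\to b_j$ for all $j$. We can take $0\le w\le r$ everywhere. Let $C\subseteq\ck_j$ satisfy $\pi_j^1(C)>0$. Restricting the integral in the definition of $b_j^d$ to $C$ and applying Jensen's inequality, we get
$$
\frac1{\pi_j^1(C)}\int_C\langle w^d,k\rangle\,\pi_j^1(dk)\le b_j^d+\frac{\log(1/\pi_j^1(C))}{\log d}.
$$
By \eqref{eq-mecke}, the left side is a bounded linear functional of $w^d\in L^2(\rho)$. So in the limit the average of $\langle w,k\rangle$ over $C$ is at most $b_j$. Since $C$ is arbitrary,
\begin{equation}
\label{eq-dual}
\langle w,k\rangle\le b_j\qquad\mbox{for $\hat\rho$-almost every }k\in\ck_j .
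\end{equation}

{\em Step 3: an upper bound for every packing.}
Let $P$ be a Poisson process with intensity $n\rho$. Almost surely no subset of $P$ lies in the null sets excluded in \eqref{eq-dual}. Consider any placement of a subset of $P$ into the servers, with configurations $k_1,\dots,k_n$. Since $r-w\ge0$,
$$
\sum_i\langle r,k_i\rangle=\sum_i\langle r-w,k_i\rangle+\sum_i\langle w,k_i\rangle\le\langle r-w,P\rangle+\sum_jN_jb_j .
$$
Taking expectations and using \eqref{eq-lower},
$$
\limsup_nV^n\le\int(r-w)\,d\rho+\sum_j\beta_jb_j\le\liminf_dR_d .
$$
On the other hand, Theorem~\ref{thm-limit} gives $R_d\le\liminf_nV^n$ for every $d$. Hence both limits exist and are equal.

If $r\equiv1$ and $V=|\rho|$, then $\int(1-A^d)\,d\rho\to0$. The finite measure $\lambda$ is absolutely continuous with respect to $\rho$, so $B_d\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-zero}]
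Let $C_0=\max_j\max_{k\in\ck_j}\log(1/\pi_j^1(k))$. This constant is finite and does not depend on $d$. The definition of $b_j^d$ gives $\langle w^d,k\rangle\le b_j^d+C_0/\log d$ for every $k\in\ck_j$. By \eqref{eq-subcritical} and \eqref{eq-b},
$$
(1+\epsilon)\sum_\xi\rho_\xi w_\xi^d\le\sum_j\beta_jb_j^d+\frac{C_0}{\log d}\le\sum_\xi\rho_\xi w_\xi^d+\frac{C_0}{\log d}.
$$
Thus $\log\theta_\xi^d\le C_0/(\epsilon\rho_\xi)$ for all $\xi$ and $d$. For large $d$ this gives $\theta_\xi^d<d$. Under PULL$(d)$ that implies $A_\xi^d=1$, so $B_d=0$.
\end{proof}

\section{Generalization: unlimited supply of servers}
\label{sec-gen}

Suppose now that there are infinitely many identical servers, with a set $\ck$ of allowed configurations that contains all singletons. Arrivals and service times are as in Section~\ref{sec-model}. No customer is blocked, and the aim is to occupy as few servers as possible.

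Let $Z^n(t)$ be the number of customers present, and fix $a>0$. The algorithm GRAND$(aZ)$ of \cite{SZ15} places a customer uniformly at random among the occupied servers where it fits and $\lceil aZ^n\rceil$ empty servers. If $Z^n=0$ it uses an empty server.

Let $nQ^n(t)$ be the number of occupied servers. Let $nQ^n_{\min}$ be the expected minimum number of servers needed to hold a Poisson set of customers with intensity $n\rho$. This is a lower bound for every algorithm in steady state, even with repacking.

\begin{thm}
\label{thm-grand}
In steady state under GRAND$(aZ)$, $Q^n(t)$ converges in probability and in mean to a constant $Q_a$, which depends on the traffic only through $\rho$. Moreover,
$$
\lim_{a\downarrow0}Q_a=\lim_{n\to\infty}Q^n_{\min}.
$$
\end{thm}

\begin{proof}
{\em Step 1: reduction to Section~\ref{sec-fluid}.}
The process $Z^n$ is a stationary $M/GI/\infty$ population. So $Z^n/n\to|\rho|$ in probability, uniformly on bounded intervals. Choose constants $U_n\to\infty$ so slowly that, with probability tending to one,
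\begin{equation}
\label{eq-Z}
|\rho|/2\le Z^n(t)/n\le2|\rho|\qquad\mbox{for }|t|\le U_n .
\end{equation}
While these bounds hold, a pool of $\lceil\beta n\rceil$ servers with $\beta=2(1+a)|\rho|+1$ has at least $\lceil aZ^n\rceil$ empty servers. Let $ny^n_\xi$ be the number of occupied servers where $\xi$ fits. Started at time $-U_n$ from its stationary state, the algorithm is then the construction of Section~\ref{sec-fluid} with
$$
\theta^n_\xi=\frac1{y^n_\xi+\lceil aZ^n\rceil/n},\qquad h^n=\frac{\lceil aZ^n\rceil}{\lceil\beta n\rceil-nQ^n},
$$
evaluated just before the current time. These satisfy the required bounds for a suitable $D$, and the initial states are tight. After the bounds in \eqref{eq-Z} first fail we set $\theta^n=h^n=1$, and if they fail at $-U_n$ we start empty. This affects only an event of vanishing probability.

{\em Step 2: the limit.}
Put $\alpha=a|\rho|$. By Lemma~\ref{lem-fluid}, any subsequential limit is stationary and satisfies
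$$
\theta_\xi=\frac1{y_\xi+\alpha},\qquad h=\frac{\alpha}{\beta-Q},\qquad Q=\beta(1-p),\qquad y_\xi=\beta\,\E^\eta[I_\xi(k)\one\{k\ne\emptyset\}].
$$
Hence $g\equiv\alpha/\beta$ and $\kappa\equiv1/\beta$. Since $\kappa$ is constant, stationarity gives $\sigma=0$ in \eqref{eq-sigma}. By Lemmas~\ref{lem-entropy} and \ref{lem-product}(ii), on $\ck\setminus\{\emptyset\}$,
$$
\mu(dk):=\beta\,\pr^\eta\{k(t)\in dk\}=\alpha\,\bar\theta^k\hat\rho(dk).
$$
So $y$ and $\theta$ are constant in time, and $\theta=\bar\theta$. As in \eqref{eq-mecke},
\begin{equation}
\label{eq-marg}
\int\langle f,k\rangle\,\mu(dk)=\int f_\xi\theta_\xi(\alpha+y_\xi)\,\rho(d\xi)=\int f\,d\rho .
\end{equation}
If $\mu'=\alpha(\theta')^k\hat\rho$ is another such measure, \eqref{eq-marg} gives $\int\log(d\mu/d\mu')\,d(\mu-\mu')=0$, so $\mu=\mu'$. Therefore $Q^n(t)\to Q_a:=|\mu|$ in probability. Convergence in mean and the bound $Q_a\le|\rho|$ follow from $Q^n\le Z^n/n$.

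{\em Step 3: optimality.}
For $\alpha\le1/2$ let $w^a=\log\theta/\log(1/\alpha)$. These functions are uniformly bounded, because $1/(|\rho|+1)\le\theta\le1/\alpha$. The density $\psi=d\mu/d\hat\rho$ equals $\alpha^{1-\langle w^a,k\rangle}$. Using \eqref{eq-marg} and $\psi\log\psi\ge-1$,
\begin{equation}
\label{eq-Qa}
\int w^a\,d\rho=Q_a+\frac{\int\psi\log\psi\,d\hat\rho}{\log(1/\alpha)}\ge Q_a-\frac{e^{|\rho|}}{\log(1/\alpha)} .
\end{equation}
Take a sequence $a\downarrow0$ along which $Q_a$ tends to its upper limit and $w^a\to w$ weakly in $L^2(\rho)$. For any $C\subseteq\ck\setminus\{\emptyset\}$ with $\hat\rho(C)>0$, we have $\mu(C)\le|\rho|$. By Jensen's inequality, the $\hat\rho$-average of $\langle w^a,k\rangle$ over $C$ is then at most $1+o(1)$. As in \eqref{eq-dual}, it follows that $\langle w,k\rangle\le1$ for almost every $k\in\ck$.

Thus, almost surely, every packing of a Poisson set $P$ uses at least $\langle w,P\rangle$ servers. With \eqref{eq-Qa}, this gives
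$$
Q^n_{\min}\ge\int w\,d\rho\ge\limsup_{a\downarrow0}Q_a\qquad\mbox{for all }n .
$$
Conversely, $Q^n_{\min}\le\E Q^n(t)\to Q_a$ for every $a$.
\end{proof}

\appendix

\section{Slow recovery without the cap}
\label{app-greedy}

Call an algorithm \emph{greedy} if it admits every customer that fits somewhere, never moves or evicts a customer, and does not know future service completions. GRAND-F is greedy.

Fix an integer $L\ge1$ and put $\ell=L+3$. Take one pool and two customer types, with exponential service times of mean $1$ and $\rho_1=\rho_2=7\ell/4$. The maximal allowed configurations are
$$
(3\ell,0),\qquad(0,3\ell),\qquad(2\ell,2\ell).
$$
The third one shows that the load is subcritical. Let $n$ be even. Start with half of the servers in $(3\ell,0)$ and half in $(0,3\ell)$.

\begin{prop}
Under any greedy algorithm, the fraction of customers blocked during $[0,n^L]$ is at least $1/7-o_P(1)$. Under PULL$(d)$ with $r\equiv1$ and a large enough fixed $d$, the blocking probability averaged over $[0,T_n]$ tends to $0$ whenever $T_n\to\infty$.
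\end{prop}

\begin{proof}
The second statement follows from Theorem~\ref{thm-limit}(iii) and Corollary~\ref{cor-zero}.

For the first, let $T=n^L$, and let $\tau$ be the first time at which some server holds only $2\ell$ customers. Before $\tau$, no server can accept a customer of the other type. Each half of the system is therefore a loss system with $C=3\ell n/2$ places and arrival rate $7C/6$. Its number of vacancies increases at rate at most $C$. When positive, it decreases at rate $7C/6$.

With probability tending to one, each half has at most $2CT$ departures up to time $T\wedge\tau$. The number of departures in one excursion of the vacancy count from zero has a geometric tail, uniformly in $n$. So with probability tending to one, no excursion up to that time contains more than $\log^2n$ departures.

If $\tau\le T$, then $\ell$ departures from the same server occurred within one excursion. Given the past, a departure from one half comes from a specified server with probability at most $3\ell/(\ell n)=3/n$. A union bound gives
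$$
\pr\{\tau\le T\}\le o(1)+4CT\Big(\frac{3\log^2n}{n}\Big)^{\ell-1}\to0 ,
$$
since $CT=O(n^{\ell-2})$.

On the event $\{\tau>T\}$, the number of admissions is at most the number of departures, which is at most $2CT(1+o_P(1))$. The number of arrivals is $(7/6)\,2CT(1+o_P(1))$.
\end{proof}

\end{document}
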